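# A short proof that large strongly regular graphs of even order are class 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cioabă, Guo and Haemers proved that every sufficiently large primitive strongly regular graph of even order has a 1-factorization, with the possible exception of block graphs of Steiner 2-designs and their complements. We give a short elementary proof, which also removes the exception. It uses no eigenvalues, no classification of strongly regular graphs and no factorization theorem for pseudorandom graphs.

## 1. Introduction

A *strongly regular graph* (SRG) with parameters $(n,k,\lambda,\mu)$ is a $k$-regular graph on $n$ vertices, with $0<k<n-1$, in which two distinct vertices have $\lambda$ common neighbours if they are adjacent and $\mu$ otherwise. It is *primitive* if both it and its complement are connected. A $k$-regular graph is *class 1* if its edges can be partitioned into $k$ perfect matchings.

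### Previous results

Cioabă, Guo and Haemers [3] conjectured that every connected SRG of even order, other than the Petersen graph, is class 1. Their main theorem proves this for all sufficiently large primitive SRGs that are neither block graphs of Steiner 2-designs nor complements of such graphs. Their proof has three ingredients.

1. The theorem of Ferber and Jain [6]: a $k$-regular graph of even order is class 1 if $k$ is large and all its nontrivial eigenvalues have absolute value at most $k^{0.9}$.
2. Neumaier's claw bound and $\mu$-bound [10], which yield this eigenvalue condition outside the Steiner and Latin square families and their complements.
3. A separate argument for Latin square graphs and their complements.

Ferber, Frederickson, Mao, Yepremyan and Zhu [5] later improved $k^{0.9}$ to $k/12$. They use iterated random bisections, the Lovász Local Lemma and the expander mixing lemma. Their theorem can replace ingredient 1, but the SRGs with a large nontrivial eigenvalue must still be identified and treated separately.

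For example, the block graph of a Steiner 2-design with block size $\ell$ has second eigenvalue $k/\ell-\ell$. For $\ell\le 11$ and large $k$, neither spectral theorem applies to it. Alspach [1] settled the case $\ell=2$. Darijani, Pike and Poulin [4] conjectured the result for $\ell=3$ and proved special cases.

### What is new

**Theorem.** *There is an $n_0$ such that every connected strongly regular graph of even order $n>n_0$ is the edge-disjoint union of at most $\lceil 2\log_2 n\rceil$ regular bipartite spanning subgraphs. In particular, it is class 1.*

This contains the main theorem of [3], and it proves the conjectures of [3] and [4] for all but finitely many graphs. The resulting $n_0$ is very large, and we do not settle the remaining cases.

The overall plan is due to [5]: cut the graph into nearly regular bipartite pieces, and use Ore's theorem to make each piece regular with edges taken from the first cut. Two changes make the proof short and free of exceptional families.

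- All the cuts come from one random labelling, analysed by a union bound. This removes the Local Lemma, the iterated random choices and the final clean-up stage.
- The required expansion comes from counting paths of length three. This works for every connected non-bipartite SRG, and it replaces both the spectral arguments and ingredients 2 and 3.

### Notation and tools

We write $N(v)$ for the neighbourhood of $v$ in $G$, and $d_H(v)$ for its degree in a graph $H$. We write $e(H)$ for the number of edges of $H$. For disjoint sets $X,Y$, the bipartite subgraph of $H$ between them is $H[X,Y]$, and it has $e_H(X,Y)$ edges. We put $f(S)=\sum_{v\in S}f(v)$, and $x=y\pm z$ means $|x-y|\le z$. A *3-path* is a path with three edges. An *$f$-factor* is a spanning subgraph in which each vertex $v$ has degree $f(v)$.

We use only the following three textbook results.

**König's theorem** [8]. The edges of a bipartite graph of maximum degree at most $D$ can be partitioned into $D$ matchings.

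**Ore's theorem** [11], a special case of max-flow min-cut. Let $H$ be bipartite with parts $X,Y$, and let $f:X\cup Y\to\mathbb Z_{\ge0}$ satisfy $f(X)=f(Y)$. If
$$f(S)-f(T)\le e_H(S,Y\setminus T)\qquad\text{for all }S\subseteq X,\ T\subseteq Y,$$
then $H$ has an $f$-factor.

**McDiarmid's inequality** [9]. If $Z$ is a function of $M$ independent random variables, and changing any one of them changes $Z$ by at most $c$, then for $s>0$,
$$\Pr(|Z-\mathbb EZ|\ge s)\le 2\exp\big(-2s^2/(Mc^2)\big).$$

### Standing assumptions

For bipartite graphs the Theorem is immediate from König's theorem. From now on, $G$ is a connected non-bipartite SRG with parameters $(n,k,\lambda,\mu)$ and $n$ even, and
$$t=\lceil 2\log_2 n\rceil .$$
Since $G$ has diameter two, $n\le k^2+1$. Hence $t=O(\log k)$, and by choosing $n_0$ large we may assume that $k$ exceeds any given absolute constant. All implied constants are absolute.

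## 2. Paths of length three

**Lemma 1.** *We have $\mu\ge k^2/(4n)$. Moreover, any two distinct non-adjacent vertices $u,v$ are joined by a family of at least $\mu k/4$ 3-paths such that every other vertex lies on at most $16\mu$ of them.*

*Proof.* We first show, by a standard argument (compare Babai [2]), that
$$|\lambda-\mu|\le k/2. \tag{1}$$
For any vertices $x,y,z$, inclusion–exclusion inside $N(z)$ gives
$$|N(x)\cap N(z)|+|N(y)\cap N(z)|\le k+|N(x)\cap N(y)|.$$
As $G$ is connected and not complete, it has an induced path $xzy$, so $2\lambda\le k+\mu$. If some vertex $z$ is adjacent to neither end of some edge $xy$, then also $2\mu\le k+\lambda$, and (1) follows. Otherwise non-adjacency is an equivalence relation, so $G$ is complete multipartite with $q\ge3$ equal parts. Then $\mu-\lambda=k/(q-1)$, and (1) holds again.

Counting walks of length two from a vertex gives
$$k^2=k+\lambda k+\mu(n-k-1)\le k+k^2/2+\mu n,$$
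so $\mu n\ge k^2/4$.

Let $C=N(u)\cap N(v)$. A neighbour $y$ of $u$ extends to a 3-path $uyxv$ in $\lambda$ ways if $y\in C$, and in $\mu$ ways otherwise. By (1), the number of 3-paths from $u$ to $v$ is therefore
$$\mu\lambda+(k-\mu)\mu\ge \mu k/2.$$
If $\mu\ge k/8$, take all these paths. Each inner vertex lies on at most $2k\le16\mu$ of them.

If $\mu<k/8$, discard the at most $2\mu\lambda$ paths that meet $C$. The number that remain is at least
$$\mu(k-\mu-\lambda)\ge\mu(k/2-2\mu)\ge\mu k/4.$$
An inner vertex of a remaining path is adjacent to exactly one of $u,v$, so it lies on at most $\mu$ of the paths. ∎

## 3. One random labelling

We shall label each vertex with a vector in $\{0,1\}^t$. A *cell of rank $j$* is the set of vertices whose labels take prescribed values in $j$ prescribed coordinates. Over all ranks, there are $3^t=k^{O(1)}$ such prescriptions.

**Lemma 2.** *There is a labelling with the following properties.*

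**(a)** *All labels are distinct, and every cell of rank 1 has exactly $n/2$ vertices.*

**(b)** *For every $j$, every vertex has $2^{-j}k\pm k^{0.6}$ neighbours in every cell of rank $j$.*

**(c)** *For all cells $X,Y$ of rank 2 and all distinct non-adjacent vertices $u,v$, there are at least $\mu k/128$ 3-paths $uyxv$ with $y\in Y$ and $x\in X$.*

*Proof.* Choose the labels independently and uniformly at random. By McDiarmid's inequality with $M=k$ and $c=1$, each instance of (b) fails with probability at most $2\exp(-2k^{0.2})$.

For an instance of (c), let $Z$ count the paths $uyxv$ in the family from Lemma 1 that have $y\in Y$ and $x\in X$. Each path is counted with probability $1/16$, so $\mathbb EZ\ge\mu k/64$. McDiarmid's inequality with $M\le 2k$ and $c=16\mu$ gives
$$\Pr(Z<\mu k/128)\le2\exp(-k/2^{22}).$$
There are $k^{O(1)}$ instances of (b) and (c). So the probability that any of them fails is at most $\exp(-k^{0.2})$.

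Each coordinate bisects the vertex set with probability $\binom n{n/2}2^{-n}\ge1/(n+1)$. Given that all $t$ coordinates do so, they are independent uniform bisections. Two given vertices then agree in each coordinate with probability less than $1/2$, so some two labels coincide with conditional probability at most $\binom n2 2^{-t}<1/2$. Thus (a) holds with probability at least
$$\tfrac12(n+1)^{-t}=\exp(-O(\log^2k))>\exp(-k^{0.2}).$$
Hence some labelling satisfies (a), (b) and (c). ∎

Fix such a labelling. The rest of the proof is deterministic.

## 4. Subgraphs with prescribed degrees

The first half of the next proof bounds the size of a cut by counting paths across it, as in the canonical paths method of Jerrum and Sinclair [7].

**Lemma 3.** *Let $X,Y$ be disjoint cells of rank 2 with $|X|=|Y|$. Let $H$ be obtained from $G[X,Y]$ by deleting at most $k^{0.9}$ edges at each vertex. Suppose that $f:X\cup Y\to\mathbb Z$ satisfies $f(X)=f(Y)$ and $f(v)=k^{0.8}\pm k^{0.7}$ for all $v$. Then $H$ has an $f$-factor.*

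*Proof.* Put $m=|X|$. By (b), $km=\sum_{v\in V(G)}|N(v)\cap X|\ge nk/5$, so $m\ge n/5$. Fix $S\subseteq X$ and $T\subseteq Y$, and put
$$s=|S|+|T|,\qquad w=\min(s,2m-s),\qquad a=e_H(S,Y\setminus T),\qquad b=e_H(X\setminus S,T).$$
By Ore's theorem, it suffices to show that $f(S)-f(T)\le a$.

*The cut is large.* Call a pair in $X\times Y$ *split* if exactly one of its two vertices lies in $S\cup T$. The number of split pairs is
$$ms-2|S||T|\ \ge\ s(2m-s)/2\ \ge\ mw/2\ \ge\ nw/10.$$
Suppose that $h$ of them are edges of $G$. By (c) and Lemma 1, each of the others is joined by at least $k^3/(512n)$ 3-paths in $G[X,Y]$. Every such path contains a split edge, and every edge lies on at most $3k^2$ 3-paths. Therefore
$$\frac{nw}{10}\le h+3k^2h\cdot\frac{512n}{k^3}\le\frac{1537\,nh}{k}.$$
Every split edge meets both $S\cup T$ and its complement in $X\cup Y$, and one of these two sets has size $w$. So at most $k^{0.9}w$ split edges were deleted, and
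$$a+b\ge h-k^{0.9}w\ge kw/20000. \tag{2}$$

*Ore's condition holds.* Put $p=4k^{-0.2}\le1/2$ and $g=f-p\,d_H$. By (b), $d_H(v)=k/4\pm2k^{0.9}$, so $|g(v)|\le9k^{0.7}$ for all $v\in X\cup Y$. Since $g(X)=g(Y)$, we have
$$g(S)-g(T)=g(Y\setminus T)-g(X\setminus S).$$
One side of this identity involves only $w$ vertices. Hence, by (2),
$$g(S)-g(T)\le9k^{0.7}w\le p(a+b).$$
Finally, $d_H(S)-d_H(T)=a-b$, so
$$f(S)-f(T)\le p(a-b)+p(a+b)=2pa\le a.\qquad∎$$

## 5. Proof of the Theorem

Say that an edge *crosses* $i$ if the labels of its ends differ in coordinate $i$. Let $G_i$ be the spanning subgraph formed by the edges whose end labels *first* differ in coordinate $i$. By (a), the graphs $G_1,\dots,G_t$ partition the edges of $G$. By (b),
$$d_{G_i}(v)=2^{-i}k\pm k^{0.6}\qquad\text{for all }i\text{ and }v. \tag{3}$$
We shall move edges between these graphs until all of them are regular. Every edge moved into $G_i$ will cross $i$, so each $G_i$ stays bipartite.

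Let $A,B$ be the two cells of rank 1 given by the first coordinate. Then $G_1=G[A,B]$, and every other edge lies inside $A$ or inside $B$. For $i\ge2$, define the *imbalance* of $G_i$ to be
$$e(G_i[A])-e(G_i[B]).$$
By (3), each imbalance has absolute value at most $nk^{0.6}/2$. The imbalances sum to $e(G[A])-e(G[B])$, which is zero because $G$ is regular and $|A|=|B|$.

**Step 1: remove the imbalances, using edges of $G_2$.** Put $D=\lceil20k^{0.6}\rceil$. For $i=3,\dots,t$ in turn, we make the imbalance of $G_i$ zero by moving edges from $G_2$ to $G_i$, at most $D$ at each vertex.

By symmetry, suppose that $G_i$ has fewer edges in $A$ than in $B$. Let $F$ consist of the edges of the current $G_2[A]$ that cross $i$. Applying (b) to the coordinates $1,2,i$, and allowing for earlier moves, we get
$$d_F(v)\ge k/8-k^{0.6}-tD\ge k/10\qquad\text{for all }v\in A.$$
So $e(F)\ge nk/40$. By König's theorem, $F$ can be partitioned into $k$ matchings. The $D$ largest of them together contain at least $Dn/40\ge nk^{0.6}/2$ edges. Move exactly as many of these edges to $G_i$ as are needed.

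At the end of this step $G_2$ also has imbalance zero, since the imbalances still sum to zero. Moreover, (3) holds with $k^{0.6}+tD\le k^{0.7}-1$ in place of $k^{0.6}$.

**Step 2: make the pieces regular, using edges of $G_1$.** For $i=2,\dots,t$ in turn, we make $G_i$ regular by moving edges from $G_1$ to $G_i$, at most $2k^{0.8}$ at each vertex. Put
$$r=\lceil2^{-i}k+k^{0.8}\rceil,\qquad f(v)=r-d_{G_i}(v)=k^{0.8}\pm k^{0.7}.$$
Write $A=A_0\cup A_1$ and $B=B_0\cup B_1$ according to the value of coordinate $i$. These four sets are cells of rank 2. By (a),
$$|A_0|=n/2-|A_1|=|B_1|.$$
Every edge of $G_i$ joins $A_0$ to $A_1$ or $B_0$ to $B_1$. Since $G_i$ has imbalance zero,
$$f(A_0)=r|A_0|-e(G_i[A])=r|B_1|-e(G_i[B])=f(B_1).$$
So far, $G_1$ has lost at most $2tk^{0.8}\le k^{0.9}$ edges at each vertex. By Lemma 3, the current $G_1[A_0,B_1]$ has an $f$-factor. In the same way, so does $G_1[A_1,B_0]$. Move both factors to $G_i$. All their edges cross $i$, and $G_i$ becomes $r$-regular.

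**Conclusion.** Now $G_2,\dots,G_t$ are regular. Since $G$ is regular, so is the remaining graph $G_1$. Thus $G$ is the edge-disjoint union of $t$ regular bipartite spanning subgraphs. By König's theorem, each of them is an edge-disjoint union of perfect matchings. Hence $G$ is class 1. ∎
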